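\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\nc}{\mathrm{nc}}

\begin{document}

\title{Braces by conjugation and Deligne's conjecture on Tate--Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Wang proved that the singular Hochschild cochain complex of an associative algebra over a field is a $B_\infty$-algebra, that it satisfies Deligne's conjecture, and that its cohomology is a Gerstenhaber algebra. We give a short algebraic proof, in the same generality and for the same operations. All the braces of a cochain $f$ turn out to be coefficients of one product $u\,u_q^{-1}f\,u_m$ in an associative algebra. This is the formula by which Cuntz described the endomorphisms of his algebras, and the brace relations reduce to the rule for composing two such conjugations.
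\end{abstract}

\section{Introduction}

Gerstenhaber \cite{Ger} discovered in 1963 that the Hochschild cohomology of an associative algebra $A$ carries a commutative product and a compatible Lie bracket. Both come from operations on the cochain complex $C^*(A,A)$, the cup product and the braces, which make it a $B_\infty$-algebra \cite{GeJo,GeVo}. The operad of these operations is a chain model of the little $2$-discs operad \cite{McSm,Kau}, and this answers a question of Deligne.

Tate--Hochschild cohomology is the counterpart of Hochschild cohomology in Buchweitz's theory of singularity categories \cite{Buc}. Wang \cite{Wan} introduced a complex $C^*_{\sg}(A,A)$ to compute it. His main theorem extends the $B_\infty$-structure from $C^*(A,A)$ to $C^*_{\sg}(A,A)$, and with it Deligne's conjecture and the Gerstenhaber structure \cite[Theorems 5.1, 5.2 and Corollary 5.3]{Wan}. The difficulty is that a singular cochain has several outputs and is defined only up to stabilization. Wang constructs each summand of a brace by matching outputs with inputs along a cactus. He shows by a cancellation argument that the sum survives stabilization, and refers to the pictures for the relations. The Leibniz rule and the homotopy commutativity of the cup product are separate computations.

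The purpose of this paper is to replace these steps by one formula. The maps between tensor powers of $sA$, taken up to $f\sim f\otimes\id$, form an associative algebra $L$ with an endomorphism $\phi(f)=\id\otimes f$. For $f$ with $m$ inputs and $q$ outputs, and for $u$ invertible, we put
\[
f\odot u=u\,u_q^{-1}f\,u_m,\qquad\text{where}\quad u_n=\phi^{n-1}(u)\cdots\phi(u)\,u .
\]
One line shows that this is unchanged by stabilization (cf.\ Lemma \ref{lem-lambda}), and a one-line induction gives $(f\odot u)\odot v=f\odot(u\odot v)$ (cf.\ Proposition \ref{prop-assoc}). For $u=1+\sum g_it_i$ with noncommuting variables $t_i$, the coefficients of $f\odot u$ are the braces, signs included. The associativity of $\odot$ is then the whole family of higher pre-Jacobi identities (cf.\ Proposition \ref{prop-brace}). The multiplication of $A$ is an element of $L$, so the remaining relations follow formally, as they do for $C^*(A,A)$. Finally, $C^*_{\sg}(A,A)$ is a subquotient of $L$ (cf.\ Lemma \ref{lem-norm}). This gives Wang's results (cf.\ Theorems \ref{thm-B}, \ref{thm-D} and Corollary \ref{cor-G}).

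From \cite{Wan} we use only definitions. The $B_\infty$-structure and the Gerstenhaber structure are established from scratch. To pass to little discs we quote, as Wang does, the classical description of the operad of braces (Theorem \ref{thm-MS}). The comparison with the singularity category and the results on self-injective algebras in \cite{Wan} are separate statements, which we neither use nor reprove.

\medskip
\noindent{\bf Related works:}
The ingredients are borrowed. The construction of $L$ is an algebraic form of one by Doplicher and Roberts \cite{DoRo}. The map $f\mapsto u_q^{-1}fu_m$ and its composition rule are graded versions of Cuntz's correspondence between unitaries and endomorphisms of $\mathcal O_n$; see \cite{Cun} and \cite[Section 2.2]{CoSz}. Summing braces into an associative product $\odot$ is familiar from deformation theory \cite{DSV,Ver}. There the associativity is deduced from known relations, whereas we argue in the opposite direction. The passage from braces with a multiplication to a $B_\infty$-algebra is due to Gerstenhaber--Voronov and Getzler--Jones \cite{GeVo,GeJo}. What we add is the observation that Cuntz's formula generates Wang's braces.

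The closest earlier work that we know is by Chen, Li and Wang \cite{CLW}. For algebras with radical square zero, they transport Wang's structure to a complex built from a Leavitt path algebra. Their work takes the theorem of \cite{Wan} as an input, and so does the recent proof by Xi and Zhang \cite{XiZh} of Keller's conjecture for split finite-dimensional algebras. The article \cite{Bib}, which we know only from its abstract, studies the same complex by means of bibrace algebras. Lowen and Van den Bergh \cite{LoVa} construct $B_\infty$-algebras from abelian monoidal categories by a different method.

\medskip
In what follows $k$ is a field and $A$ is a nonzero unital associative $k$-algebra, with no finiteness assumption. Tensor products are over $k$. Tensor products of graded maps and of graded algebras obey the Koszul sign rule. For a graded space $C$, the shift $sC$ has the same elements, with degrees $|x|=\deg x-1$. We abbreviate $y_i,\dots,y_j$ to $y_{i,j}$.

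\section{Preliminaries}

\subsection{Singular Hochschild cochains}\label{sec-sg}

Put $U=sA$ and $V=s(A/k1)$, both concentrated in degree $-1$, and let $\pi\colon U\to V$ be the projection. We write elementary tensors as tuples of elements of $A$. Up to a shift, $U\otimes V^{\otimes p}$ is the bimodule $\Omega^p_{\nc}(A)$ of noncommutative $p$-forms \cite{CuQu}. The left action is on the first factor, and the right action is
\begin{equation}\label{eq-right}
(a_0,\dots,a_p)\blacktriangleleft a_{p+1}=\sum_{l=0}^p(-1)^{p-l}(a_0,\dots,a_la_{l+1},\dots,a_{p+1}).
\end{equation}
A \emph{cochain} is a linear map $F\colon V^{\otimes m}\to U\otimes V^{\otimes p}$ with $m,p\ge0$. We set $\deg F=m-p$, so that $|F|=m-p-1$ is its degree as a graded map. For fixed $p$, the cochains form the normalized Hochschild complex $C^*(A,\Omega^p_{\nc}(A))$, with differential
\begin{equation}\label{eq-hoch}
\begin{split}
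(-1)^{|F|}(\delta F)(a_{1,m+1})={}&a_1F(a_{2,m+1})+\sum_{i=1}^m(-1)^iF(a_1,\dots,a_ia_{i+1},\dots,a_{m+1})\\
&+(-1)^{m+1}F(a_{1,m})\blacktriangleleft a_{m+1}.
\end{split}
\end{equation}
For $p=0$ this is $C^*(A,A)$.

\begin{defin}[{\cite[Definition 3.2]{Wan}}]
The \emph{singular Hochschild cochain complex} $C^*_{\sg}(A,A)$ is the colimit of the complexes $C^*(A,\Omega^p_{\nc}(A))$ along the maps $F\mapsto F\otimes\id_V$. Its cohomology is the \emph{Tate--Hochschild cohomology} $\HH^*_{\sg}(A,A)$.
\end{defin}

The transition maps commute with $\delta$, as we shall see again in Section \ref{sec-norm}. They are injective unless $A=k$, in which case $C^*_{\sg}(A,A)=0$.

\subsection{Brace $B_\infty$-algebras}

Let $C$ be a graded space with multilinear operations $x\{y_1,\dots,y_n\}$, $n\geq 0$, of degree zero on $sC$, such that $x\{\}=x$. Let $T=\bigoplus_{n\geq0}(sC)^{\otimes n}$ be the tensor coalgebra. For $Y=[y_1|\cdots|y_r]$ and $Z=[z_1|\cdots|z_n]$ in $T$, write $x\{Y\}=x\{y_{1,r}\}$ and
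\begin{equation}\label{eq-star}
Y*Z=\sum\pm\,\big[z_1|\cdots|z_{i_1}|\,y_1\{z_{i_1+1,j_1}\}\,|z_{j_1+1}|\cdots|z_{i_r}|\,y_r\{z_{i_r+1,j_r}\}\,|z_{j_r+1}|\cdots|z_n\big].
\end{equation}
The sum is over $0\le i_1\le j_1\le\dots\le i_r\le j_r\le n$. The sign has a factor $(-1)^{|y_a||z_b|}$ whenever $z_b$ is written before $y_a$. Thus $*$ is the coalgebra map $T\otimes T\to T$ whose projection to $sC$ is given by the braces on $sC\otimes T$, is the identity on $k\otimes sC$, and vanishes on the other summands. The empty word is a unit for $*$.

\begin{defin}\label{def-B}
The space $C$, with these braces, a map $\delta$ and a product $\cdot$, is a \emph{brace $B_\infty$-algebra} if the following hold.
\begin{enumerate}
\item[(B1)] $(C,\delta,\cdot)$ is a dg associative algebra.
\item[(B2)] $x\{Y\}\{Z\}=x\{Y*Z\}$ (the higher pre-Jacobi identities).
\item[(B3)] $(x_1\cdot x_2)\{y_{1,n}\}=\sum_{i=0}^n(-1)^{(|y_1|+\dots+|y_i|)\deg x_2}\,x_1\{y_{1,i}\}\cdot x_2\{y_{i+1,n}\}$.
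\item[(B4)] For $n\ge1$, with $\epsilon_i=|x|+|y_1|+\dots+|y_i|$,
\begin{align*}
&\delta(x\{y_{1,n}\})-(\delta x)\{y_{1,n}\}-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}x\{y_{1,i-1},\delta y_i,y_{i+1,n}\}\\
&\qquad=(-1)^{|y_1|\deg x}\,y_1\cdot x\{y_{2,n}\}+(-1)^{\epsilon_{n-1}}x\{y_{1,n-1}\}\cdot y_n\\
&\qquad\qquad-\sum_{i=1}^{n-1}(-1)^{\epsilon_i}x\{y_{1,i-1},y_i\cdot y_{i+1},y_{i+2,n}\}.
\end{align*}
\end{enumerate}
It is \emph{unital} if the product has a unit $e$ and, for $n\geq1$, the brace $x\{y_{1,n}\}$ vanishes as soon as $x$ or some $y_i$ equals $e$.
\end{defin}

A $B_\infty$-structure on $C$ is a dg bialgebra structure on the coalgebra $T$ with the empty word as unit \cite{GeJo}. The next two lemmas are well known \cite{GeJo,GeVo}, and we recall their proofs. Let $D$ be the coderivation of $T$ whose only nonzero components are $D_1=\delta$ and $D_2(x,y)=(-1)^{\deg x}x\cdot y$.

\begin{lem}\label{lem-dict}
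The product $*$ is associative if and only if {\rm(B2)} holds. The triple $(T,*,D)$ is a dg bialgebra if and only if {\rm(B1)--(B4)} hold.
\end{lem}

\begin{proof}
Coalgebra maps into $T$, and coderivations along them, are determined by their projections to $sC$. So it suffices to project each axiom. The equation $D^2=0$ gives (B1). The equation $(X*Y)*Z=X*(Y*Z)$ gives (B2) when $X$ has length one, and no condition otherwise. The equation $D(X*Y)=DX*Y+(-1)^{|X|}X*DY$ gives a condition only when $Y=[y_1|\cdots|y_n]$ is nonempty and $X$ is $[x]$ or $[x_1|x_2]$. These two conditions are
\begin{gather*}
\begin{split}
\delta(x\{Y\})+(-1)^{|x||y_1|}D_2(y_1,x\{y_{2,n}\})&+D_2(x\{y_{1,n-1}\},y_n)\\
&=(\delta x)\{Y\}+(-1)^{|x|}x\{DY\},
\end{split}\\
\sum_{i=0}^n(-1)^{|x_2|(|y_1|+\dots+|y_i|)}D_2(x_1\{y_{1,i}\},x_2\{y_{i+1,n}\})=D_2(x_1,x_2)\{Y\}.
\end{gather*}
Substituting the definition of $D_2$ turns them into (B4) and (B3).
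\end{proof}

\begin{lem}\label{lem-GV}
Suppose that the braces satisfy {\rm(B2)}. Let $\mu$ be an element with $|\mu|=1$, $\mu\{\mu\}=0$, and $\mu\{y_{1,n}\}=0$ for all $n\ge3$. Then
\[
\delta x=\mu\{x\}-(-1)^{|x|}x\{\mu\},\qquad x\cdot y=(-1)^{\deg x}\mu\{x,y\}
\]
make $C$ a brace $B_\infty$-algebra.
\end{lem}

\begin{proof}
In the bialgebra $(T,*)$, the element $[\mu]$ is primitive and $[\mu]*[\mu]=[\mu\{\mu\}]+[\mu|\mu]-[\mu|\mu]=0$. Hence the graded commutator with $[\mu]$ is a derivation and a coderivation, and its square is zero. Its components are $\delta$ in length one and $\mu\{y_{1,n}\}$ in length $n\geq2$, so it equals $D$. Now apply Lemma \ref{lem-dict}.
\end{proof}

We shall quote the solution of the classical Deligne conjecture in the following form.

\begin{thm}[McClure--Smith]\label{thm-MS}
Let $\mathcal H$ be the dg operad whose algebras are the unital brace $B_\infty$-algebras. Then $\mathcal H$ is quasi-isomorphic, as a dg operad, to the operad of singular chains of the little $2$-discs operad.
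\end{thm}

This is \cite[Theorem 1.1]{McSm}, together with the presentation of $\mathcal H$ given immediately after it. It is proved there over $\mathbb Z$, for the equivalent operad of little $2$-cubes. A version in terms of spineless cacti is in \cite{Kau}.

\section{Brace algebra structure on stable maps}

\subsection{The algebra of stable maps}

We say that a linear map $f\colon U^{\otimes m}\to U^{\otimes q}$ has \emph{arity} $(m,q)$. Its degree is $|f|=m-q$. Let
\[
L=\bigoplus_{d\in\mathbb Z}L^d,\qquad L^d=\varinjlim_q\Hom(U^{\otimes(q+d)},U^{\otimes q}),
\]
where the colimit is along $f\mapsto f\otimes\id_U$. We use the same letter for a map and its class. Any two homogeneous classes have composable representatives, and composition makes $L$ a unital graded associative algebra. The rule $\phi(f)=\id_U\otimes f$ defines a unital algebra endomorphism of $L$. If $f$ has arity $(m,q)$ and $g$ is homogeneous, then
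\begin{equation}\label{eq-inter}
f\,\phi^m(g)=(-1)^{|f||g|}\phi^q(g)\,f,
\end{equation}
because both sides are represented by $f\otimes g$.

\subsection{Conjugation}

Let $R$ be a unital graded associative algebra, not necessarily commutative. We regard $L$ as a subalgebra of $L\otimes R$ and let $\phi$ act on the first factor. For an invertible element $u\in L\otimes R$ of degree zero, put $u_0=1$ and $u_n=\phi^{n-1}(u)\cdots\phi(u)u$. Then
\[
u_{n+1}=\phi^n(u)\,u_n=\phi(u_n)\,u .
\]
For $f$ of arity $(m,q)$, define
\begin{equation}\label{eq-odot}
\lambda_u(f)=u_q^{-1}f\,u_m,\qquad f\odot u=u\,\lambda_u(f).
\end{equation}

\begin{lem}\label{lem-lambda}
The map $\lambda_u\colon L\to L\otimes R$ is a well-defined homomorphism of unital graded algebras, and $\phi(\lambda_u(f))\,u=u\,\lambda_u(\phi(f))$.
\end{lem}

\begin{proof}
Since $u$ has total degree zero, \eqref{eq-inter} gives $f\phi^m(u)=\phi^q(u)f$. Therefore
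\[
u_{q+1}^{-1}f\,u_{m+1}=u_q^{-1}\phi^q(u)^{-1}f\,\phi^m(u)\,u_m=u_q^{-1}f\,u_m,
\]
so $\lambda_u(f)$ depends only on the class of $f$. Clearly $\lambda_u(1)=1$. If $g$ has arity $(l,m)$, then $\lambda_u(f)\lambda_u(g)=u_q^{-1}fg\,u_l=\lambda_u(fg)$. Finally, $\phi(f)$ has arity $(m+1,q+1)$, so $\lambda_u(\phi(f))=u^{-1}\phi(u_q^{-1}f\,u_m)\,u$.
\end{proof}

Let $S$ be a second graded algebra and let $v\in L\otimes S$ be invertible of degree zero. By tensoring with $\id_R$, we extend $\lambda_v$ and $-\odot v$ to maps $L\otimes R\to L\otimes S\otimes R$. Lemma \ref{lem-lambda} remains true for this extension, because $v$ commutes with $R$. In particular $u\odot v=v\lambda_v(u)$ is an invertible element of degree zero in $L\otimes(S\otimes R)$.

\begin{prop}\label{prop-assoc}
For all $f\in L$ we have $(f\odot u)\odot v=f\odot(u\odot v)$.
\end{prop}

\begin{proof}
Put $w=v\lambda_v(u)$. We claim that $w_n=v_n\lambda_v(u_n)$. This is clear for $n=0$. By induction and Lemma \ref{lem-lambda},
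\[
w_{n+1}=\phi(v_n)\,\phi(\lambda_v(u_n))\,v\,\lambda_v(u)=\phi(v_n)\,v\,\lambda_v(\phi(u_n)\,u)=v_{n+1}\lambda_v(u_{n+1}).
\]
For $f$ of arity $(m,q)$, it follows that
\[
(f\odot u)\odot v=v\lambda_v(u)\;\lambda_v(u_q)^{-1}v_q^{-1}\,f\,v_m\lambda_v(u_m)=w\,w_q^{-1}f\,w_m=f\odot w.\qedhere
\]
\end{proof}

\subsection{Brace operations}

We now read off the coefficients of $f\odot u$. For $f$ of arity $(m,p+1)$ with $p\geq0$, and homogeneous $g_1,\dots,g_n\in L$, put
\begin{equation}\label{eq-brace}
f\{g_{1,n}\}=\sum(-1)^{\kappa}\,\phi^{l_1}(g_n)\cdots\phi^{l_{n-j}}(g_{j+1})\;f\;\phi^{i_j-1}(g_j)\cdots\phi^{i_1-1}(g_1).
\end{equation}
The sum is over $0\le j\le n$, $\ 1\le i_1<\dots<i_j\le m$ and $1\le l_1\le\dots\le l_{n-j}\le p$, and
\[
\kappa=n-j+\sum_{a<b}|g_a||g_b|+|f|\sum_{b>j}|g_b| .
\]

\begin{lem}\label{lem-expand}
Let $g=\sum_\alpha g_\alpha\otimes c_\alpha\in L\otimes R$ be a finite sum, where the $c_\alpha$ lie in a nilpotent ideal and $|c_\alpha|=-|g_\alpha|$. Then
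\begin{equation}\label{eq-expand}
f\odot(1+g)=\sum_{n\ge0}\ \sum_{\alpha_1,\dots,\alpha_n}f\{g_{\alpha_1},\dots,g_{\alpha_n}\}\otimes c_{\alpha_n}\cdots c_{\alpha_1}.
\end{equation}
\end{lem}

\begin{proof}
The element $u=1+g$ is invertible and $u\,u_{p+1}^{-1}=\phi(u_p)^{-1}$. So
\[
f\odot u=(1+\phi(g))^{-1}\cdots(1+\phi^p(g))^{-1}\;f\;(1+\phi^{m-1}(g))\cdots(1+\phi(g))(1+g).
\]
Expand the inverses as geometric series and multiply out. Consider a term with $j$ factors to the right of $f$ and $n-j$ to the left. It has sign $(-1)^{n-j}$, and its powers of $\phi$ range as in \eqref{eq-brace}. Number these factors from right to left, and choose the summand $\alpha_b$ of $g$ in the $b$-th one. Moving $c_{\alpha_b}$ to the right takes it past $g_{\alpha_a}$ for all $a<b$, and past $f$ if $b>j$. This produces the rest of $\kappa$.
\end{proof}

Given $g_1,\dots,g_n$, let $R$ be the free algebra on variables $t_1,\dots,t_n$ with $|t_a|=-|g_a|$, modulo the monomials of length greater than $n$. We call $u=1+\sum_a g_a\otimes t_a$ the \emph{generic element} for $g_1,\dots,g_n$. By \eqref{eq-expand}, $f\{g_{1,n}\}$ is the coefficient of $t_n\cdots t_1$ in $f\odot u$. By Lemma \ref{lem-lambda} it depends only on the class of $f$. So \eqref{eq-brace} defines multilinear operations of degree zero on $L$, with $f\{\}=f$.

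\begin{prop}\label{prop-brace}
The braces on $L$ satisfy {\rm(B2)}.
\end{prop}

\begin{proof}
Let $u=1+\sum y_a\otimes t_a\in L\otimes R$ and $v=1+\sum z_b\otimes\tau_b\in L\otimes S$ be the generic elements for $y_1,\dots,y_r$ and for $z_1,\dots,z_n$. We compare the coefficients of $M=\tau_n\cdots\tau_1\otimes t_r\cdots t_1$ in Proposition \ref{prop-assoc}. On the left we get $f\{y_{1,r}\}\{z_{1,n}\}$.

For the right side, \eqref{eq-expand} and $1\odot v=v$ give
\[
u\odot v=1+\sum_b z_b\otimes\tau_b\otimes1+\sum_{a}\sum_{h\geq 0}\sum_{b_1,\dots,b_h}y_a\{z_{b_1},\dots,z_{b_h}\}\otimes\tau_{b_h}\cdots\tau_{b_1}\otimes t_a .
\]
Apply \eqref{eq-expand} again, over $S\otimes R$. It shows that $f\odot(u\odot v)$ is the sum of all expressions $f\{\cdots\}$ with entries of the form $z_b$ or $y_a\{z_{b_1},\dots,z_{b_h}\}$. Each expression is multiplied by the variables of its letters, read from right to left. This product of variables is $\pm M$ exactly when the letters form a shuffle of $y_1,\dots,y_r$ with $z_1,\dots,z_n$. Reordering it into $M$ contributes $(-1)^{|y_a||z_b|}$ whenever $z_b$ is written before $y_a$. By \eqref{eq-star}, the coefficient of $M$ is $f\{[y_1|\cdots|y_r]*[z_1|\cdots|z_n]\}$.
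\end{proof}

Let $\mu\in L^1$ be the map $U^{\otimes2}\to U$, $(a,b)\mapsto ab$. Formula \eqref{eq-brace} with $m=2$ and $p=0$ reads
\begin{equation}\label{eq-mu}
\mu\{f\}=\mu f+\mu\,\phi(f),\qquad \mu\{f,g\}=(-1)^{|f||g|}\mu\,\phi(g)f,\qquad \mu\{g_{1,n}\}=0\quad(n\ge3).
\end{equation}
In particular $\mu\{\mu\}(a,b,c)=(ab)c-a(bc)=0$. So Lemma \ref{lem-GV} applies, with $sC=L$.

\begin{cor}\label{cor-L}
The braces \eqref{eq-brace}, the map $\delta f=\mu\{f\}-(-1)^{|f|}f\{\mu\}$ and the product $f\cdot g=(-1)^{|f|+1}\mu\{f,g\}$ on $L$ satisfy {\rm(B1)--(B4)}.\qed
\end{cor}

\section{$B_\infty$-structure and Deligne's conjecture for $C^*_{\sg}(A,A)$}

We now deduce Wang's results, for an arbitrary algebra $A$ over an arbitrary field. The operations in the statements are recalled in Section \ref{sec-ops}.

\begin{thm}\label{thm-B}
The opposite cup product and the braces are well defined on $C^*_{\sg}(A,A)$ and make it a unital brace $B_\infty$-algebra. The canonical map $C^*(A,A)\to C^*_{\sg}(A,A)$ is a strict morphism for the classical structure on $C^*(A,A)$. If $A\neq k$, it identifies $C^*(A,A)$ with a $B_\infty$-subalgebra.
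\end{thm}

\begin{thm}\label{thm-D}
Deligne's conjecture holds for $C^*_{\sg}(A,A)$. That is, these operations define an action of a dg operad quasi-isomorphic to the chains of the little $2$-discs operad. The action extends the one on $C^*(A,A)$.
\end{thm}

\begin{cor}\label{cor-G}
The cup product and the bracket $[F,G]=F\{G\}-(-1)^{|F||G|}G\{F\}$ make $\HH^*_{\sg}(A,A)$ a Gerstenhaber algebra. The canonical map $\HH^*(A,A)\to\HH^*_{\sg}(A,A)$ preserves both.
\end{cor}

\subsection{Cup product and braces}\label{sec-ops}

For any map $H$ between tensor products of copies of $U$ and $V$, we write $\phi^i(H)=\id^{\otimes i}\otimes H$. Composites are evaluated on sufficiently long tensors, each map being padded with identities on the right.

Let $F$ and $G$ be cochains. If the padded map $F$ sends a tensor $\xi$ to $\sum a\otimes\eta$, with $a$ the first factor, the \emph{cup product} is $(G\cup F)(\xi)=\sum a\,G(\eta)$. Since $\phi(G)(a\otimes\eta)=(-1)^{|G|}a\otimes G(\eta)$, the \emph{opposite cup product} is
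\begin{equation}\label{eq-cup}
F\cdot G:=(-1)^{\deg F\deg G}\,G\cup F=(-1)^{|F|+1+|F||G|}\,\mu\,\phi(G)F .
\end{equation}
Write $\overline G=(\pi\otimes\id)G$, a map between tensor powers of $V$. For $F\colon V^{\otimes m}\to U\otimes V^{\otimes p}$, the \emph{braces} are
\begin{equation}\label{eq-sgbrace}
F\{G_{1,n}\}=\sum(-1)^{\kappa}\,\phi^{l_1}(\overline G_n)\cdots\phi^{l_{n-j}}(\overline G_{j+1})\;F\;\phi^{i_j-1}(\overline G_j)\cdots\phi^{i_1-1}(\overline G_1),
\end{equation}
with the indices and signs of \eqref{eq-brace}.

\begin{rem}
These are the operations of \cite[Sections 4 and 5.2]{Wan}. The product \eqref{eq-cup} is $\cup^{\mathrm{op}}$. The composite in \eqref{eq-sgbrace} is the map $B^{(i_1,\dots,i_j)}_{(l_1,\dots,l_{n-j})}(F;G_1,\dots,G_n)$ that Wang reads from a cactus, except that our $\phi^i(\overline G)$ includes the Koszul sign $(-1)^{i|G|}$. Extracting these signs changes $\kappa$ into
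\[
\kappa+\sum_{r=1}^{j}(i_r-1)|G_r|+\sum_{r=1}^{n-j}l_{n-j+1-r}\,|G_{j+r}|,
\]
which is congruent modulo $2$ to the exponent $\epsilon$ of \cite[Section 5.2]{Wan}.
\end{rem}

\subsection{Normalization}\label{sec-norm}

On tensor powers of $U$, let $\Pi$ apply $\pi$ to every factor, and let $\Pi'$ apply $\pi$ to every factor but the first. We say that $f\colon U^{\otimes m}\to U^{\otimes(p+1)}$ \emph{lifts} the cochain $F\colon V^{\otimes m}\to U\otimes V^{\otimes p}$ if
\[
\Pi'f=F\,\Pi .
\]
Every cochain has a lift, because $\Pi'$ has a linear section. A map lifts at most one cochain, because $\Pi$ is surjective. If $f$ lifts $F$, then $f\otimes\id_U$ lifts $F\otimes\id_V$. Hence the classes of lifts form a graded subspace $N\subset L$, and $f\mapsto F$ induces a linear surjection of degree zero
\[
\nu\colon N\longrightarrow sC^*_{\sg}(A,A).
\]

\begin{lem}\label{lem-norm}
Suppose that $f,g,g_1,\dots,g_n$ lift $F,G,G_1,\dots,G_n$. Then the elements $f\{g_{1,n}\}$, $f\cdot g$ and $\delta f$ of $L$ are represented by lifts of $F\{G_{1,n}\}$, $F\cdot G$ and $\delta F$, respectively.
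\end{lem}

\begin{proof}
From $\Pi'g=G\Pi$ we get $\Pi g=\overline G\Pi$, and therefore
\[
\Pi'\phi^l(g)=\phi^l(\overline G)\,\Pi'\quad(l\ge1),\qquad \Pi\,\phi^i(g)=\phi^i(\overline G)\,\Pi\quad(i\ge0).
\]
Compose a summand of \eqref{eq-brace} with $\Pi'$ on the left, and move $\Pi'$ to the right. It turns into $\Pi$ on passing $f$, and leaves behind the corresponding summand of \eqref{eq-sgbrace}. This settles the braces. For the product, compare \eqref{eq-mu} with \eqref{eq-cup} and use
\[
\Pi'\mu\,\phi(g)f=\mu\,\phi(G)\,\Pi'f=\mu\,\phi(G)F\,\Pi .
\]

Let $f$ have arity $(m,p+1)$. By \eqref{eq-brace} and \eqref{eq-mu}, $\delta f$ is represented in arity $(m+1,p+1)$ by
\begin{equation}\label{eq-deltaL}
\mu\,\phi(f)\;-\;(-1)^{|f|}\sum_{i=1}^{m}f\,\phi^{i-1}(\mu)\;+\;\sum_{l=0}^p\phi^l(\mu)\,f .
\end{equation}
Here $\phi^l(\mu)$ multiplies the factors in positions $l+1$ and $l+2$, with sign $(-1)^l$. Evaluate \eqref{eq-deltaL} on $(a_1,\dots,a_{m+1})$ and apply $\Pi'$. In view of \eqref{eq-right}, we obtain
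\[
(-1)^{|F|}a_1F(a_{2,m+1})+(-1)^{|F|}\sum_{i=1}^m(-1)^iF(\dots,a_ia_{i+1},\dots)+(-1)^pF(a_{1,m})\blacktriangleleft a_{m+1}.
\]
Since $p\equiv|F|+m+1\pmod 2$, this is $(\delta F)(a_{1,m+1})$ by \eqref{eq-hoch}.
\end{proof}

The maps \eqref{eq-deltaL} for $f$ and for $f\otimes\id_U$ represent the same element of $L$. As $-\otimes\id_U$ is injective, the second is the first tensored with $\id_U$. This recovers the identity $\delta(F\otimes\id_V)=\delta F\otimes\id_V$ mentioned in Section \ref{sec-sg}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By Lemma \ref{lem-norm}, $N$ is closed under $\delta$, the product and the braces. Moreover, the class of $F\cdot G$ or of $F\{G_{1,n}\}$ can be computed by choosing lifts, performing the operation in $L$, and applying $\nu$. A cochain $F$ and its stabilization $F\otimes\id_V$ have lifts that are equal in $L$. So the operations are well defined on $C^*_{\sg}(A,A)$, and $\nu$ commutes with them and with $\delta$. The identities (B1)--(B4) hold in $N$ by Corollary \ref{cor-L}. Since $\nu$ is surjective, they hold in $C^*_{\sg}(A,A)$. By Lemma \ref{lem-dict} this is a $B_\infty$-structure.

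The cochain $e=1\in C^0(A,A)$ is a unit for the cup product. For $n\ge1$, the sum \eqref{eq-sgbrace} is empty if $F=e$, because then $m=p=0$. It vanishes if some $G_a=e$, because $\overline e=0$. So the structure is unital.

On $C^*(A,A)$, formula \eqref{eq-cup} is the classical product. In \eqref{eq-sgbrace} only $j=n$ occurs, and the Koszul rule turns the sum into
\[
\sum F\,(\id\otimes\cdots\otimes\overline G_1\otimes\cdots\otimes\overline G_n\otimes\cdots\otimes\id),
\]
with $\overline G_a$ in position $i_a$. This is the classical brace. Finally, the canonical map is injective for $A\ne k$, as the transition maps are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Theorem \ref{thm-B} says that $C^*(A,A)\to C^*_{\sg}(A,A)$ is a morphism of $\mathcal H$-algebras. Apply Theorem \ref{thm-MS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-G}]
We follow Gerstenhaber's argument \cite{Ger}. By (B2),
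\[
x\{y\}\{z\}-x\{y\{z\}\}=x\{y,z\}+(-1)^{|y||z|}x\{z,y\}.
\]
This is graded symmetric in $y$ and $z$. So $x\{y\}$ is a pre-Lie product, and its commutator is a graded Lie bracket. For $n=1$, (B4) reads
\[
\delta(x\{y\})-(\delta x)\{y\}-(-1)^{|x|}x\{\delta y\}=(-1)^{|x|}\big(x\cdot y-(-1)^{\deg x\deg y}\,y\cdot x\big).
\]
Hence the product is graded commutative in cohomology, where it therefore agrees with $\cup$. The right side cancels under antisymmetrization, so $\delta$ is a derivation of the bracket, and the bracket passes to cohomology.

For cocycles $x,y,z$, (B4) with $n=2$ and (B3) with $n=1$ give
\begin{align*}
x\{y\cdot z\}&\equiv x\{y\}\cdot z+(-1)^{|x|\deg y}\,y\cdot x\{z\}\quad\text{modulo coboundaries},\\
(y\cdot z)\{x\}&=(-1)^{|x|\deg z}\,y\{x\}\cdot z+y\cdot z\{x\}.
\end{align*}
Subtracting $(-1)^{|x||y\cdot z|}$ times the second line from the first yields the Leibniz rule $[x,y\cdot z]=[x,y]\cdot z+(-1)^{|x|\deg y}\,y\cdot[x,z]$ in cohomology. The last assertion follows from Theorem \ref{thm-B}.
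\end{proof}

\end{document}
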